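\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{slogan}[thm]{Slogan}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{notn}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ba}{\mathcal{B}^{\mathrm{alg}}}
\newcommand{\Da}{\mathcal{D}^{\mathrm{alg}}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
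\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{A short proof of Goerss--Hopkins obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mazel-Gee's form of Goerss--Hopkins obstruction theory, which concerns algebras over any operad in a presentably symmetric monoidal stable $\infty$-category and allows for power operations. Each layer of the tower of moduli spaces is read off from the unit and counit of one adjunction, and no excision hypothesis is needed. The accompanying claim that the tower always converges is false; we give a counterexample and a criterion for convergence.
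\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Summary}

Which structured ring spectra have a prescribed $E$-homology $A$? Goerss and Hopkins \cite{GH04,GH05} approximate the moduli space of such spectra by a tower of moduli spaces of \bit{$n$-stages}, whose layers are Andr\'e--Quillen cohomology spaces of $A$. Mazel-Gee \cite{MG} carries this over to general stable $\infty$-categories, including those of equivariant and motivic spectra. We reprove his main decomposition theorem (Theorem \ref{main} below) from the following principle.

\begin{slogan}
A lift of an $(n-1)$-stage $W$ is the same thing as a section of the map from the levelwise homology of $W$ to $A$.
\end{slogan}

The principle comes down to one comparison of fibres, made in \S\ref{climb}. The sections before it construct the objects involved from their definitions. We use no result of \cite{MG}. We also use no model $\infty$-categories, sheaves or cotangent complexes, and no k-invariants on the topological side. The Blakers--Massey hypothesis of \cite[\S6.3]{MG} is dropped.

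Our statement differs from that of \cite{MG} in two further ways.

\begin{rem}
In \cite[\S8.1]{MG} the limit of the tower is said always to be the moduli space of realizations. This is false (Example \ref{counter}). We prove it under a convergence hypothesis, for which we give an algebraic criterion. The other three theorems of \cite[\S8]{MG} need no such hypothesis.
\end{rem}

\begin{rem}\label{degreewise}
The algebraic input includes a monad on simplicial comodules. We take it to act degree by degree, and we give its algebras their standard simplicial structure. The definitions in \cite[\S5.2]{MG} do not spell this out. However, the argument there applies the monad to degeneracy diagrams, which presupposes a condition of this kind, and the example given there acts degreewise. We claim nothing about other monads.
\end{rem}

\subsection{Earlier work}

The tower originates with Blanc--Dwyer--Goerss \cite{BDG}, and the spiral exact sequence with Dwyer--Kan--Stover \cite{DKS}. Pstr\k{a}gowski \cite{Ps17} recognized the latter as a fibre sequence attached to an adjunction, and used that adjunction to detect $n$-stages. We follow him on both counts.

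The simplest earlier treatment for homology theories that we know is due to Pstr\k{a}gowski--VanKoughnett \cite{PV}. It builds on synthetic spectra \cite{Ps18}, on the Postnikov tower of the unit as a tower of square-zero extensions, and on the cotangent complex. It treats $\mathbb{E}_k$-algebras, without power operations. Balderrama \cite{Bal} and Balderrama--Pstr\k{a}gowski \cite{BP} allow very general operations, but for corepresentable invariants such as homotopy groups, rather than for comodules. These works also prove things that we do not; in particular, \cite{PV,BP} decompose whole $\infty$-categories.

The idea that a lift is a section, and can be recovered as a pullback, is not ours. It is implicit in \cite{BDG} and \cite[\S8.2]{MG}, and versions of it appear in \cite{PV} and \cite[\S5]{Bal}. What we add is that it can serve as the whole topological argument, together with direct proofs of the three inputs it requires: a right adjoint (Theorem \ref{adjoint}), a Hurewicz lemma (Lemma \ref{hurewicz}), and an isomorphism of modules (Lemma \ref{module}). The first uses a way of computing mapping spaces in localizations for which see \cite{Nui,ACK}. The second is modelled on the classification of gerbes in \cite[\S7.2.2]{HTT}.

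That convergence requires a hypothesis was pointed out in \cite{PV}, where an example of Burklund shows that Postnikov towers of synthetic spectra can diverge. Example \ref{counter} shows that the statement about moduli spaces itself fails. It rests on the gap between localization and nilpotent completion studied in \cite{Bou}.

\subsection{Conventions}

We use the foundations of \cite{HTT,HA} and the standard theory of simplicial model categories. Presheaves on large $\infty$-categories are formed in a larger universe. An adjunction in which both functors preserve weak equivalences descends to the localizations; we use this without comment. We also quote two general facts.

\begin{fact}[{\cite[Chapter 7, in particular Proposition 7.5.6]{Cis}}]\label{brown}
Let an $\infty$-category with finite limits be given subcategories of fibrations and of weak equivalences, both containing the equivalences, the latter satisfying two-out-of-three. Suppose that all maps to the terminal object are fibrations, that fibrations and trivial fibrations are stable under pullback, and that every map is a weak equivalence followed by a fibration. Then the localization has finite limits, and each of its morphisms is equivalent to the image of a fibration. The localization functor preserves the terminal object and pullbacks along fibrations, and a functor out of the localization is left exact if its restriction preserves these. The same conclusions hold for the fibrant objects of a model category.
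\end{fact}

\begin{fact}\label{hyper}
Let $U\to U'$ be a map of simplicial spaces whose relative matching maps $U_m\to M_mU\times_{M_mU'}U'_m$ are all surjective on $\pi_0$. Then $|U|\to|U'|$ is an equivalence.
\end{fact}

The second follows by applying \cite[Lemma 6.5.3.11]{HTT} to the hypercover $U^{\Delta^\bullet}\times_{(U')^{\Delta^\bullet}}U'$ of $U'$, each term of which deformation retracts onto $U$.

\subsection{Outline}

\begin{itemize}
\item \S\ref{overview} states the theorem and describes the proof.
\item \S\ref{foundations} lists the hypotheses and constructs finite limits and truncations.
\item \S\ref{algebra} classifies algebraic objects with two nonzero homotopy groups.
\item \S\ref{topology} constructs the right adjoint to homology.
\item \S\ref{decomposition} proves the theorem and discusses convergence.
\end{itemize}

\section{Informal overview}\label{overview}

Fix a stable $\infty$-category $\C$, a homology theory $E$ on it, and an operad $\oO$. The homology of an $\oO$-algebra is an algebra for a monad $\Phi$ on $E_\star E$-comodules. Choose an $\oO$-algebra $Y$, put $k=E_\star Y$, and choose a map of $\Phi$-algebras $k\to A$. A \bit{realization} is an $E$-local $\oO$-algebra under $Y$ whose homology is isomorphic to $A$ under $k$. Realizations form a moduli space $\M_{A/Y}$. It is approximated by moduli spaces $\M_n(A/Y)$ of $n$-stages, for $0\le n\le\infty$; these are certain simplicial algebras (Definition \ref{stage}).

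\begin{thm}\label{main}
Under Assumptions \ref{ass-top} and \ref{ass-alg}, the following hold.
\begin{enumerate}
\item Geometric realization gives an equivalence $\M_\infty(A/Y)\simeq\M_{A/Y}$.
\item There is a canonical equivalence $\M_0(A/Y)\simeq B\Aut_k(A)$.
\item For each $n\ge1$ there is a natural pullback square
\[\begin{tikzcd}
\M_n(A/Y)\arrow{r}\arrow{d}[swap]{P_{n-1}} & B\Aut_k(A,\Omega^nA)\arrow{d}\\
\M_{n-1}(A/Y)\arrow{r} & \widehat{\HH}^{n+2}(A/k;\Omega^nA).
\end{tikzcd}\]
\item The map $\M_\infty(A/Y)\to\lim_n\M_n(A/Y)$ is an equivalence if every tower of stages converges. In general it need not be.
\end{enumerate}
\end{thm}

Levelwise homology is a functor $F\colon\D\to\Da$ from a homotopy theory of simplicial algebras in $\C$ to one of simplicial algebras in comodules. Each side has an underlying graded spectrum functor $h$, which detects equivalences, finite limits and truncations. The functor $F$ has a right adjoint $G$ with $hG\simeq h$.

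If $W$ is an $(n-1)$-stage, then $FW$ has homotopy $A$ in degree $0$ and $\Omega^nA$ in degree $n+1$. A lift $X\to W$ gives a section $A\simeq P_{n+1}FX\to FW$. A section gives a lift $W\times_{GFW}GA\to W$. These constructions are adjoint, and applying $h$ shows that they are inverse. The right-hand column in (3) is then just the map that forgets the section.

\section{Foundations}\label{foundations}

\subsection{Topology}

\begin{ass}\label{ass-top}
The $\infty$-category $\C$ is stable and presentably symmetric monoidal, with compact unit. It is generated by a set of invertible objects $S^\beta$ that contains the unit and is closed under $\otimes$ and $\Sigma^{\pm1}$. The object $E$ is a homotopy commutative algebra in $\C$; we put $E_\beta X=[S^\beta,E\otimes X]$ and require $E_\star E$ to be flat over $E_\star$. Finally, $E$ satisfies \bit{Adams's condition}: it is a filtered colimit of dualizable objects $E_\alpha$ whose duals have projective $E$-homology, and
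\[ [\mathbb{D}E_\alpha,N]\longrightarrow\Hom_{E_\star}(E_\star\mathbb{D}E_\alpha,\pi_\star N) \]
is bijective for every homotopy $E$-module $N$.
\end{ass}

Put $D^\beta_\alpha=S^\beta\otimes\mathbb{D}E_\alpha$, and let $D$ stand for any one of these objects. They are compact, and
\begin{equation}\label{colim}
\colim_\alpha\hom(D^\beta_\alpha,X)\simeq\hom(S^\beta,E\otimes X).
\end{equation}

\begin{notn}
Fix a simplicial operad $T$ with $|T|\simeq\oO$; this realization is computed in each arity separately. Let $\B=\Alg_T(s\C)$. An object $X$ consists of $T_p$-algebras $X_p$ with coherently compatible simplicial operators. The $\infty$-category $\B$ is presentable, and its colimits are computed degreewise. The forgetful functor to $s\C$ is monadic and preserves sifted colimits. Its left adjoint, also written $T$, is computed degreewise.

A simplicial set $L$ acts by $(L\otimes X)_p=\coprod_{L_p}X_p$. This action commutes with $T$, so the cotensor $X^L$ is computed in $s\C$. We regard objects of $\C$ as constant simplicial objects.
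\end{notn}

\subsection{Algebra}

Let $\tA$ be the abelian category of $E_\star E$-comodules. With the reading of Remark \ref{degreewise}, the following is implied by the hypotheses of \cite[\S\S5.2--5.3]{MG}, namely that $T$ is homotopically adapted to $E$ and has an augmentation.

\begin{ass}\label{ass-alg}
We are given the following.
\begin{enumerate}
\item A simplicial object $\tT_\bullet$ in monads on $\tA$, and compatible lifts of $E_\star$ to functors $\Alg_{T_p}(\C)\to\Alg_{\tT_p}(\tA)$. The map $\tT_pE_\star Q\to E_\star T_pQ$ is an isomorphism whenever $E_\star Q$ is projective over $E_\star$. We write $\tT$ for the resulting monad on $s\tA$, $\Ba$ for its category of algebras, and $F\colon\B\to\Ba$ for levelwise homology.
\item A simplicial model structure on $\Ba$ whose weak equivalences are the $\pi_*$-isomorphisms and whose fibrations are, in particular, Kan fibrations.
\item A monad $\Phi$ on $\tA$ and an isomorphism $\pi_0\tT\cong\Phi\pi_0$ compatible with units and multiplications.
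\end{enumerate}
\end{ass}

\begin{notn}
A map of $\B$ is a \bit{weak equivalence} if its image under $F$ is one. Let $\gamma\colon\B\to\D$ and $\Ba\to\Da$ be the localizations at the weak equivalences. We usually omit these functors from the notation, and again write $F\colon\D\to\Da$.
\end{notn}

\begin{obs}
By (3), $\pi_0$ of a $\tT$-algebra is a $\Phi$-algebra, and a $\Phi$-algebra $B$ is a constant $\tT$-algebra via $\tT B\to\pi_0\tT B\cong\Phi B\to B$. The resulting adjunction $\pi_0\dashv\const$ identifies $\Phi$-algebras with the objects of $\Da$ having no higher homotopy. Taking diagonals, every simplicial $\Phi$-algebra is also a $\tT$-algebra.
\end{obs}

The next lemma is standard; compare \cite[\S1.4]{Hov}. The map $E_\alpha\to E$ defines an element of $E_\beta D^\beta_\alpha$.

\begin{lem}\label{comodule}
For every comodule $N$, evaluation at these elements is an isomorphism $\colim_\alpha\Hom_{\tA}(E_\star D^\beta_\alpha,N)\to N_\beta$.
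\end{lem}

\begin{proof}
Both sides are left exact in $N$, so we may assume that $N=E_\star E\otimes_{E_\star}N'$ is extended. Both sides are then exact in $N'$, by projectivity and flatness, so we may assume that $N'$ is free. Now $N=E_\star(E\otimes Z)$ for a sum of spheres $Z$. Adams's condition gives $\Hom_{\tA}(E_\star D,N)\cong[D,E\otimes Z]$, and \eqref{colim} finishes the proof.
\end{proof}

\subsection{The spiral sequence and Postnikov towers}

\begin{defn}
For $X\in\B$, let $V_\beta X$ be the simplicial mapping spectrum from $S^\beta$ to $E\otimes X_\bullet$, and put $h_\beta X=|\tau_{\ge0}V_\beta X|$. For $K\in\Ba$, let $h_\beta K$ be the realization of the simplicial Eilenberg--Mac Lane spectrum of $K_\beta$. In both cases $h=(h_\beta)$ takes values in graded connective spectra. We have $\pi_ihK=\pi_iK$, and the groups $\pi_ihX$ are the \bit{natural $E$-homology groups} of $X$.
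\end{defn}

Write $N[j]_\beta=N_{\beta+j}$. Realizing $\tau_{\ge1}V\to\tau_{\ge0}V\to H\pi_0V$ gives the \bit{spiral cofibre sequence}
\begin{equation}\label{spiral}
\Sigma hX[1]\xrightarrow{\ \sigma\ }hX\xrightarrow{\ \rho\ }hFX.
\end{equation}
In particular $\pi_0\rho$ is an isomorphism. Let $c$ be the cofibre of $hf$ for a map $f$ of $\B$. By \eqref{spiral}, $f$ is a weak equivalence exactly when $\sigma\colon\Sigma c[1]\to c$ is an equivalence. Since $c$ is connective, this happens exactly when $c=0$. So $h$ is defined on $\D$, as it is on $\Da$.

\begin{prop}\label{basic}
The following hold in both $\D$ and $\Da$.
\begin{enumerate}
\item Finite limits exist, and $h$ is conservative and left exact.
\item The objects $X$ with $hX$ $n$-truncated form a reflective subcategory, and the reflection $P_n$ satisfies $hP_n\simeq\tau_{\le n}h$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $\Da$, apply Fact \ref{brown} to the given model structure. In $\B$, call $f\colon X\to X'$ a fibration if $Ff$ is a Kan fibration. Equivalently, the simplicial abelian group $\coker Ff$ is constant. Subobjects and quotients of constant simplicial abelian groups are constant.

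Let $g\colon Z\to Z'$ be a pullback of a fibration $f$. The two maps have the same cofibre in $s\C$, so $\coker Fg$ embeds in $\coker Ff$ and $g$ is a fibration. Next, the map from $\tau_{\ge0}VZ$ to the pullback of spectra $\tau_{\ge0}VX\times_{\tau_{\ge0}VX'}\tau_{\ge0}VZ'$ has as cofibre a quotient of $\coker Ff$, placed in degree $-1$. This quotient is constant, so after realization the cofibre is still concentrated in degree $-1$. Thus $h$ takes our square to a pullback of connective spectra. In particular, trivial fibrations are stable under pullback.

Any map factors as $X\to X\times_{X'}(X')^{\Delta^1}\to X'$. Here
\[ ((X')^{\Delta^1})_p\simeq X'_{p+1}\times_{X'_p}\cdots\times_{X'_p}X'_{p+1}, \]
and all the pullbacks involved are taken along split epimorphisms of $\C$. So $F$ carries this factorization to the classical one for simplicial abelian groups, a weak equivalence followed by a fibration. Fact \ref{brown} now applies.

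(2) In degree $p$, a coskeleton of $X$ is a finite limit of objects $X_q$ indexed by maps $[q]\to[p]$, and each of these is a $T_p$-algebra by restriction. So relative right Kan extension lifts $\cosk_{n+1}$ to a localization functor on $\B$, and likewise on $\Ba$. It suffices to prove that $h\cosk_{n+1}\simeq\tau_{\le n}h$, for then $\cosk_{n+1}$ preserves weak equivalences and descends to the desired reflection. For $\Ba$ this is classical.

For a simplicial spectrum $V$, let $\sk_mV$ be its colimit over $\Delta_{\le m}^{op}$. This is also the colimit of $V(S)$ over the nonempty subsets $S\subseteq[m]$ \cite[Lemma 1.2.4.17]{HA}. The map $\sk_m\tau_{\ge0}V\to|\tau_{\ge0}V|$ is an isomorphism on $\pi_{<m}$. Taking $m=n+1$, we see that $\cosk_{n+1}$ does not change $\pi_{\le n}h$.

Now let $V$ be $(n+1)$-coskeletal and let $m\ge n+2$. The cube $S\mapsto V(S)$ with $V(\varnothing)=0$ is cartesian, hence cocartesian, so $\sk_mV=0$. Therefore $\sk_m\tau_{\ge0}V\simeq\Sigma^{-1}\sk_m\tau_{<0}V$. This is $(m-2)$-truncated, because the indexing poset has dimension $m$. Hence $\pi_{m-1}|\tau_{\ge0}V|=0$.
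\end{proof}

If $hX$ is $n$-truncated, then $X\to X^{S^{n+1}}$ is an equivalence by (1). So all mapping spaces into $X$ are $n$-truncated.

\section{Homotopical algebra}\label{algebra}

\subsection{Cohomology}

A \bit{module} over a $\Phi$-algebra $A$ is an abelian group object $A\ltimes M\to A$ in $\Phi$-algebras over $A$, where $M$ denotes the kernel. On underlying comodules, a unital multiplication over $A$ can only be the addition of $M$. Hence any map between modules under and over $A$ is a module map. For $K\in\Da$ and $m\ge1$, the pinch map of $S^m$ makes $\pi_0(K^{S^m})=\pi_0K\ltimes\pi_mK$ a module.

Applying $A\ltimes-$ to the usual simplicial Eilenberg--Mac Lane objects of $M$ gives objects $K_A(M,j)\in\Da$ for $j\ge0$. They have zero sections $0\colon A\to K_A(M,j)$ and form an $\Omega$-spectrum over $A$.

\begin{defn}
Given maps $K\to B\to A$ in $\Da$, the \bit{Andr\'e--Quillen cohomology space} $\HH^j(B/K;M)$ is the space of maps $B\to K_A(M,j)$ under $K$ and over $A$. We write $H^j$ for its group of components.

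Let $\Aut_k(A,M)$ be the group of automorphisms of the pair $(A,M)$ that are the identity on $k$. We write $\widehat{\HH}^j(A/k;M)$ for the homotopy orbits of its action on $\HH^j(A/k;M)$.
\end{defn}

\begin{lem}\label{descent}
If $K\to B$ in $\Da$ is surjective on $\pi_0$, then $B$ is the colimit of its \v{C}ech nerve $K_\bullet$.
\end{lem}

\begin{proof}
Represent the map by a fibration between fibrant objects, so that $K_\bullet$ is represented by the strict \v{C}ech nerve. Realization in the simplicial model category $\Ba$ is the diagonal. It preserves all levelwise weak equivalences, and so computes the homotopy colimit. Thus $h$ preserves the colimit of $K_\bullet$. But $|hK_\bullet|\to hB$ is an equivalence, since $hK\to hB$ is surjective on $\pi_0$.
\end{proof}

For a map $K\to B$, let $\pi_i(B,K)$ be $\pi_i$ of the cofibre of $hK\to hB$. Define objects under $K$ by $B^{[0]}=B$ and $B^{[i+1]}=K\times_{B^{[i]}}K$. For the map $A\to K_A(M,j)$, this process yields the objects $K_A(M,j-i)$. So it induces maps
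\begin{equation}\label{diagonal}
\HH^j(B/K;M)\to\HH^{j-1}(B^{[1]}/K;M)\to\cdots\to\HH^0(B^{[j]}/K;M).
\end{equation}
The last term is the set of algebra maps $\pi_0B^{[j]}\to A\ltimes M$ under $\pi_0K$ and over $A$.

\begin{lem}\label{hurewicz}
Suppose that $\pi_i(B,K)=0$ for $i<j$. Then the maps \eqref{diagonal} are equivalences. Moreover, passing to relative homotopy groups embeds the discrete group $\HH^j(B/K;M)$ in the group $\Hom(\pi_j(B,K),M)$ of graded homomorphisms.
\end{lem}

\begin{proof}
We induct on $j$, the case $j=0$ being clear. For $j\ge1$, Lemma \ref{descent} gives $\HH^j(B/K;M)\simeq\Tot C^\bullet$, where $C^q=\HH^j(K_q/K;M)$ and $K\to K_q$ is the diagonal.

Put $N=\pi_j(B,K)$. The cofibre of $hK\to hK_\bullet$ is the bar construction on the fibre of $hK\to hB$. So $\pi_i(K_q,K)=0$ for $i<j-1$, and $\pi_{j-1}(K_\bullet,K)$ is the nerve $N^\bullet$ of $N$. By induction, $\Omega C^q=\HH^{j-1}(K_q/K;M)$ is a discrete subgroup of $\Hom(N^q,M)$.

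Since $C^0$ is contractible, $\Tot C^\bullet$ is therefore the set of $1$-cocycles in $\Omega C^1$, and its inclusion is the first map of \eqref{diagonal}. Every element $f$ of $\Omega C^1$ is a cocycle, because $f(y)-f(x+y)+f(x)=0$. So that map is an equivalence, and the remaining claims follow from the inductive hypothesis for $K\to K_1=B^{[1]}$.
\end{proof}

\begin{cor}\label{two}
Let $m\ge1$, and let $K\in\Da$ have $\pi_0K=A$ and $\pi_iK=0$ for $0<i<m$. Then $\HH^{m+1}(A/K;M)$ is the set of module maps $\pi_mK\to M$. Given a section $A\to K$, so is $\HH^m(K/A;M)$.
\end{cor}

\begin{proof}
The last object $B^{[j]}$ in \eqref{diagonal} is $K^{S^m}$ in the first case and $A\times_KK^{S^m}$ in the second. Both have $\pi_0=A\ltimes\pi_mK$.
\end{proof}

\subsection{Algebraic moduli spaces}

Fix $m\ge1$ and an $A$-module $M$. Let $\K(M,m)$ be the moduli space of objects $K\in\Da_{k/}$ that have homotopy only in degrees $0$ and $m$ and admit a \bit{marking}: an isomorphism $(\pi_0K,\pi_mK)\cong(A,M)$ under $k$. Let $\K_*(M,m)$ be the moduli space of such objects together with a section of $K\to\pi_0K$ under $k$.

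\begin{prop}\label{classify}
The forgetful map $\K_*(M,m)\to\K(M,m)$ is naturally equivalent to the map $B\Aut_k(A,M)\to\widehat{\HH}^{m+1}(A/k;M)$ induced by the basepoint.
\end{prop}

\begin{proof}
Both spaces are homotopy orbits of $\Aut_k(A,M)$ acting on the corresponding spaces of marked objects. Consider the space of cartesian squares
\[\begin{tikzcd}
K\arrow{r}\arrow{d} & A\arrow{d}{0}\\
A\arrow{r}[swap]{\chi} & K_A(M,m+1)
\end{tikzcd}\]
under $k$ and over $A$. Such a square is determined by $\chi$, so this space is $\HH^{m+1}(A/k;M)$.

On the other hand, fix $K$ and an isomorphism $\pi_0K\cong A$ under $k$. The commutative squares of this shape form the space $\HH^{m+1}(A/K;M)$. By Corollary \ref{two}, this is the set of module maps $\pi_mK\to M$. Applying $h$, we see that the cartesian squares correspond to the isomorphisms. So the space of cartesian squares is also the space of marked objects. Both identifications are equivariant.

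By the second half of Corollary \ref{two}, a marked object with a section has a contractible space of equivalences to $K_A(M,m)$ that respect marking and section. So marked objects with a section form a contractible space. Finally, the basepoint $\chi=0$ gives an object with an equivariant section, the diagonal.
\end{proof}

\section{Homotopical topology}\label{topology}

\subsection{Cells}

A \bit{cell} is a map $\partial\Delta^m\otimes TD\to\Delta^m\otimes TD$ in $\B$. A \bit{relative cell complex} is a transfinite composite of pushouts of cells. An object is \bit{cellular} if the map to it from the initial object is a relative cell complex. If $Z$ is cellular and $L\subseteq L'$, then $L\otimes Z\to L'\otimes Z$ is a relative cell complex, by the usual reduction to pushout-products with cells.

A presheaf of small spaces on $\B$ is \bit{exact} if it carries the following to limits: the initial object; pushouts of cellular objects in which one leg is a relative cell complex; and transfinite composites of relative cell complexes between cellular objects. We identify objects of $\B$ with the presheaves that they represent. These are exact.

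\begin{lem}\label{exact}
For each $K\in\Ba$, the presheaf $\Psi_K=\Hom(F-,K)$ is exact.
\end{lem}

\begin{proof}
In degree $p$, a cell is the image under $T_p$ of the inclusion of a summand. So a cellular object has the form $T_pQ$, and a relative cell complex out of it has the form $T_pQ\to T_p(Q\oplus Q')$, where $Q$ and $Q'$ are sums of objects $D$. In degree $p$, then, the colimits in question only form coproducts of such free algebras. The functor $E_\star$ preserves these coproducts by Assumption \ref{ass-alg}(1). Hence $F$ preserves the colimits in question.
\end{proof}

For a presheaf $\Psi$, put $\Psi\langle Z\rangle=|\Psi(\Delta^\bullet\otimes Z)|$. A map of presheaves is a \bit{cellular equivalence} if it induces an equivalence on $\langle Z\rangle$ for every cellular $Z$. For $X\in\B$ we have $X\langle TD\rangle=|\hom(D,X_\bullet)|$, so \eqref{colim} gives
\begin{equation}\label{hcolim}
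\colim_\alpha X\langle TD^\beta_\alpha\rangle\simeq\Omega^\infty h_\beta X.
\end{equation}
Thus cellular equivalences between objects of $\B$ are weak equivalences.

\begin{lem}\label{represent}
Every exact presheaf $\Psi$ receives a cellular equivalence from a cellular object. Moreover, left Kan extension $\gamma_!$ along $\gamma\colon\B\to\D$ inverts cellular equivalences. In particular, $\gamma_!\Psi$ is representable.
\end{lem}

\begin{proof}
Start with the map from the initial object to $\Psi$. Attach a cell for each homotopy class of lifting problem against a cell, and repeat countably often. Exactness extends the map to $\Psi$ at each step. As cells have compact sources, the resulting map $X\to\Psi$ has the right lifting property against cells.

By exactness, it then has that property against $\partial\Delta^m\otimes Z\to\Delta^m\otimes Z$ for every cellular $Z$. Exactness also identifies $\Psi(\partial\Delta^m\otimes Z)$ with the matching object of $\Psi(\Delta^\bullet\otimes Z)$, and likewise for $X$. So $X\to\Psi$ is a cellular equivalence, by Fact \ref{hyper}.

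Let $\delta\colon\B\to\D_0$ be the localization at the cellular equivalences; $\gamma$ factors through it. The maps $\Delta^m\otimes Z\to Z$ are simplicial homotopy equivalences, so $\delta$ inverts them. Hence there is a natural map
\[ \Psi\langle Z\rangle\longrightarrow(\delta^*\delta_!\Psi)\langle Z\rangle\simeq(\delta_!\Psi)(Z). \]
We claim that it is an equivalence for cellular $Z$ and arbitrary $\Psi$. Both sides preserve colimits in $\Psi$, so it suffices to treat representable presheaves. The functor $X\mapsto X\langle Z\rangle$ factors through $\delta$ by definition, so it agrees with its own left Kan extension along $\delta$. It is a colimit of corepresentable functors, so that extension is $|\hom_{\D_0}(\Delta^\bullet\otimes Z,-)|\simeq\hom_{\D_0}(Z,-)$. This proves the claim.

By the first part, every object of $\D_0$ is equivalent to a cellular one. So $\delta_!$ inverts cellular equivalences, and therefore so does $\gamma_!$.
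\end{proof}

\subsection{The right adjoint}

\begin{thm}\label{adjoint}
The functor $F\colon\D\to\Da$ has a right adjoint $G$. There is a natural equivalence $hG\simeq h$ under which, if $f\colon X\to GK$ is adjoint to $g\colon FX\to K$, then $hf\simeq hg\circ\rho$ naturally.
\end{thm}

\begin{proof}
For $K\in\Ba$, let $GK\in\D$ represent $\gamma_!\Psi_K$, as Lemmas \ref{exact} and \ref{represent} allow. This is functorial in $K$. The tautological maps $X\to\Psi_{FX}$ and $\Psi_K\to\gamma^*\hom_{\Da}(F-,K)$ induce natural maps $\eta\colon X\to GFX$ and $\epsilon\colon FGK\to K$, and $\epsilon F\circ F\eta\simeq\mathrm{id}$ by construction. Put $\theta=h\epsilon\circ\rho\colon hGK\to hK$.

To compute $\theta$, choose a cellular equivalence $X\to\Psi_K$. Then $GK\simeq X$, and $\epsilon$ is the corresponding map $FX\to K$. Evaluating on $\langle TD\rangle$ gives an equivalence
\[ |\hom(D,X_\bullet)|\longrightarrow|\Hom_{\tA}(E_\star D,K_\bullet)|. \]
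By \eqref{hcolim} and Lemma \ref{comodule}, the colimit of these maps over $D=D^\beta_\alpha$ is $\Omega^\infty\theta_\beta$. So $\theta$ is an equivalence. In particular $G$ inverts weak equivalences, and $G$, $\eta$ and $\epsilon$ descend to the localizations.

For $f\colon X\to GK$ put $a(f)=\epsilon\circ Ff$, and for $g\colon FX\to K$ put $b(g)=Gg\circ\eta$. Naturality of $\rho$ gives
\begin{equation}\label{formula}
\theta\circ hf\simeq h(a(f))\circ\rho.
\end{equation}
We have $ab\simeq\mathrm{id}$, while $ba$ is composition with $b(\epsilon)\colon GK\to GK$. Applying \eqref{formula} to $f=b(\epsilon)$ gives $\theta\circ hf\simeq\theta$, so $b(\epsilon)$ is an equivalence. Thus $a$ is an equivalence and $F\dashv G$. The last assertion is \eqref{formula}.
\end{proof}

\subsection{The module $\Omega^nA$}

Fix $n\ge1$. For $X\in\B$, let $\LL X$ be the limit in $\B$ of the constant diagram at $X$ indexed by the space $S^n$. Its underlying object is $X\oplus\Sigma^{-n}X$. So $\pi_0F\LL X$ is a split extension of $\pi_0FX$ by $(\pi_0FX)[n]$, and the pinch map makes it a module.

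This construction descends to $\D$. It inverts the natural map $X\to G\pi_0FX$, which is an isomorphism on $\pi_0F$ by Theorem \ref{adjoint}. So it depends only on the algebra $\pi_0FX$, and functorially so. We write
\[ A\ltimes\Omega^nA=\pi_0F\LL GA. \]
This is the module of \cite[Example 3.1.13]{GH05} that is used in \cite{MG}.

\section{Decomposition of moduli spaces}\label{decomposition}

We regard $Y$ as a constant object of $\B$, so that $FY=k$. Limits, truncations and the adjunction $F\dashv G$ all pass to $\D_{Y/}$ and $\Da_{k/}$, where we now work.

\subsection{Stages and realizations}

\begin{defn}\label{stage}
For $0\le n\le\infty$, an \bit{$n$-stage} is an object $X\in\D_{Y/}$ such that $\pi_0FX\cong A$ under $k$, $hX$ is $n$-truncated, and $\pi_iFX=0$ for $1\le i\le n+1$. We write $\M_n=\M_n(A/Y)$ for the moduli space of $n$-stages.
\end{defn}

\begin{rem}
The definition in \cite[\S8.1]{MG} asks for a representative for which the spaces $|\hom(D,X_\bullet)|$ and $|\hom(S^\beta,X_\bullet)|$ are $n$-truncated. This implies our truncation condition, by \eqref{hcolim}. Conversely, it can be arranged by passing to $\cosk_{n+1}X$, as the proof of Proposition \ref{basic} shows. So the moduli spaces are the same.
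\end{rem}

\begin{obs}\label{groups}
Suppose that $hX$ is $n$-truncated. By \eqref{spiral}, $\pi_iFX$ vanishes for $1\le i\le n+1$ if and only if $\sigma\colon\pi_{i-1}hX[1]\to\pi_ihX$ is an isomorphism for $1\le i\le n$. Hence truncations of stages are stages, and the functors $P_n$ arrange the $\M_n$ into a tower. The same sequence shows that, for a finite $n$-stage $X$, the object $FX$ has homotopy only in degrees $0$ and $n+2$.
\end{obs}

\begin{lem}\label{module}
If $W$ is an $(n-1)$-stage, then $\pi_{n+1}FW\cong\Omega^n\pi_0FW$ as modules. Hence $FW\in\K(\Omega^nA,n+1)$.
\end{lem}

\begin{proof}
Represent $W$ by an object of $\B$, and consider the two squares
\[\begin{tikzcd}[column sep=small]
\hom_{\B}(\LL W,W)\arrow{r}\arrow{d} & \Hom_{\Ba}(F\LL W,FW)\arrow{d}\\
\hom_{\D}(\LL W,W)\arrow{r} & \hom_{\Da}(F\LL W,FW)
\end{tikzcd}
\quad
\begin{tikzcd}[column sep=small]
\Omega^\infty(V_\beta W)_0\arrow{r}\arrow{d} & E_\beta W_0\arrow{d}\\
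\Omega^\infty h_\beta W\arrow{r} & \Omega^\infty h_\beta FW.
\end{tikzcd}\]
In each, the upper right corner is discrete and the lower left corner is $(n-1)$-truncated. Any pointed square with these properties has a natural map
\[ \partial\colon\pi_n(\text{upper left})\cong\pi_n\fib(\text{top})\to\pi_n\fib(\text{bottom})\cong\pi_{n+1}(\text{lower right}). \]
The first square contains a tautological $n$-sphere $t$, based at the projection $\LL W\to W$. The class $\partial t$ is a map $F\LL W\to(FW)^{S^{n+1}}$ over $FW$. On $\pi_0$ it gives a map of $\Phi$-algebras
\[ \varphi\colon\pi_0FW\ltimes\Omega^n\pi_0FW\longrightarrow\pi_0FW\ltimes\pi_{n+1}FW \]
over $\pi_0FW$. It remains to compute $\varphi$ on elements.

An element of the source is represented by a point $z\in\Omega^\infty(V_\beta\LL W)_0$, that is, by a map $z\colon S^n\to\Omega^\infty(V_\beta W)_0$. Evaluation at $z$ maps the first square to the second and takes $t$ to $z$. So $\varphi[z]=\partial z$. If $z$ is constant this is zero, so $\varphi$ preserves zero sections and is a module map.

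If $z$ is based at $0$, then the middle arrow in the definition of $\partial$ is $\pi_n$ of the map $\tau_{\ge1}(V_\beta W)_0\to|\tau_{\ge1}V_\beta W|$. This factors as
\[ E_{\beta+n}W_0\twoheadrightarrow\pi_n|\tau_{\ge n}V_\beta W|=(\pi_0FW)_{\beta+n}\xrightarrow{\ \sigma^{n-1}\ }\pi_{n-1}h_{\beta+1}W. \]
The last map is an isomorphism by Observation \ref{groups}. Hence so is $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The functor $\const\colon\Alg_\oO(\C)\to\B$ has a left adjoint $|{-}|$, which we claim is geometric realization on underlying objects. Both functors preserve sifted colimits, so it suffices to check this on free algebras $TZ$. There it is the equivalence
\[ \Bigl|\coprod_r(T_\bullet(r)\otimes Z_\bullet^{\otimes r})_{h\Sigma_r}\Bigr|\simeq\coprod_r(\oO(r)\otimes|Z|^{\otimes r})_{h\Sigma_r}, \]
which holds because $\Delta^{op}$ is sifted.

The spectrum $|V_\beta X|$ has homotopy groups $E_{\beta+*}|X|$. It is the colimit of the spectra $|\tau_{\ge-j}V_\beta X|$, a sequence that starts at $h_\beta X$ and has cofibres $\Sigma^{-j}h_{\beta-j}FX$ for $j\ge1$. So $|{-}|$ takes weak equivalences to $E$-equivalences, and we obtain an adjunction between $\D$ and $E$-local $\oO$-algebras. Its counit is an equivalence.

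If $FX$ is discrete, the cofibres above lie in negative degrees. Then $h_\beta X\simeq\tau_{\ge0}|V_\beta X|=h_\beta\const|X|$, so the unit is an equivalence at $X$. Since $F\const Z=E_\star Z$ is discrete, the adjunction restricts to an equivalence between $\infty$-stages and realizations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Consider the adjunction $\pi_0F\dashv G$ between $0$-truncated objects of $\D$ and $\Phi$-algebras. As $\pi_0\rho$ is an isomorphism, Theorem \ref{adjoint} shows that a map $X\to GB$ is an equivalence exactly when its adjoint is. So this adjunction is an equivalence. By Observation \ref{groups}, the $0$-stages correspond to the algebras isomorphic to $A$ under $k$.
\end{proof}

\subsection{From one stage to the next}\label{climb}

Let $X$ be an $n$-stage and put $W=P_{n-1}X$. Then $P_{n+1}FX$ is discrete and $FW$ is $(n+1)$-truncated. So the induced map $P_{n+1}FX\to FW$ is a section of $FW\to\pi_0FW$. With Lemma \ref{module}, this gives a natural commutative square
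\begin{equation}\label{square}
\begin{tikzcd}
\M_n\arrow{r}\arrow{d}[swap]{P_{n-1}} & \K_*(\Omega^nA,n+1)\arrow{d}\\
\M_{n-1}\arrow{r}[swap]{F} & \K(\Omega^nA,n+1).
\end{tikzcd}
\end{equation}
By Proposition \ref{classify}, the following is Theorem \ref{main}(3).

\begin{thm}\label{pullback}
The square \eqref{square} is a pullback.
\end{thm}

\begin{proof}
Fix $W\in\M_{n-1}$ and put $K=FW$. The fibre of the left-hand map consists of the $n$-stages $X\to W$ with $P_{n-1}X\simeq W$. The fibre of the right-hand map consists of the maps $B\to K$ with $B$ discrete that are isomorphisms on $\pi_0$. The map between the fibres is the restriction of the functor $P_{n+1}F$, from objects over $W$ to $(n+1)$-truncated objects over $K$. That functor has the right adjoint
\[ RB=W\times_{GK}GB. \]

Let $B\to K$ lie in the right-hand fibre. Let $X\to W$ be any map such that the spectrum $\phi=\fib(hX\to hW)$ is concentrated in degree $n$. We claim that \emph{a map $X\to RB$ over $W$ is an equivalence if and only if its adjoint $P_{n+1}FX\to B$ is.}

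Consider the maps
\[ \phi\xrightarrow{\ \rho\ }\phi'=\fib(hFX\to hK)\longrightarrow\phi''=\fib(hB\to hK). \]
The spectrum $\phi''$ is concentrated in degree $n$. By Theorem \ref{adjoint} it is also the fibre of $hRB\to hW$, and the composite above is induced by $X\to RB$. So $X\to RB$ is an equivalence exactly when this composite is.

The spiral sequence $\Sigma\phi[1]\to\phi\to\phi'$ shows that $\phi\simeq\tau_{\le n+1}\phi'$. So the composite is an equivalence exactly when $\phi'\to\phi''$ is an isomorphism on $\pi_{\le n+1}$. The maps $\phi'\to\phi''$ and $hFX\to hB$ have the same fibre, and neither target has any $\pi_{n+2}$. So this happens exactly when $FX\to B$ is an isomorphism on $\pi_{\le n+1}$. The claim follows.

If $X$ lies in the left-hand fibre, apply the claim with $B=P_{n+1}FX$. It shows that the unit is an equivalence at $X$. If $B$ lies in the right-hand fibre, apply the claim with $X=RB$, for which $\phi=\phi''$. It shows that the counit $P_{n+1}FRB\to B$ is an equivalence. As $RB$ is $n$-truncated and $P_{n-1}RB\simeq W$, it also shows that $RB$ lies in the left-hand fibre. So the adjunction restricts to an equivalence between the fibres.
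\end{proof}

\subsection{Convergence}

A point of $\lim_n\M_n$ is a \bit{tower of stages} $(X_n)$, with $P_{n-1}X_n\simeq X_{n-1}$. We say that it \bit{converges} if it has a limit in $\D$ that is preserved by $h$.

\begin{proof}[Proof of Theorem \ref{main}(4)]
Suppose that every tower of stages converges. Applying $h$, we see that the natural maps $P_n(\lim X_m)\to X_n$ are equivalences, so that $\lim X_m$ is an $\infty$-stage by Observation \ref{groups}. In the same way, $X\to\lim P_nX$ is an equivalence for every $\infty$-stage $X$. So passage to the limit is inverse to $\M_\infty\to\lim_n\M_n$. The following example shows that some hypothesis is needed.
\end{proof}

\begin{ex}\label{counter}
Let $\ell$ be a prime, let $\C$ be the derived $\infty$-category of $\mathbb{Z}_{(\ell)}$, and let $E=\mathbb{Q}\times\mathbb{F}_\ell$. The ring $E_\star$ is semisimple, so flatness and projectivity are automatic. Adams's condition holds because $E$ is a filtered colimit of perfect complexes, and the map in that condition compares two cohomology theories that agree on the unit. Only $0$ is $E$-acyclic, so every object is $E$-local.

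Take $T$ trivial, $\tT$ and $\Phi$ the identity, and $Y=0$. A comodule is a graded $\mathbb{Q}$-vector space together with a graded module over an exterior $\mathbb{F}_\ell$-algebra on a class of degree $-1$. Give $s\tA$ its projective model structure. All of our hypotheses hold, and so do those of \cite{MG}, excision being automatic in an additive setting.

Let $A=E_\star$. For $n\ge1$, the standard resolution of $\mathbb{F}_\ell$ over the exterior algebra shows that $H^s(A/0;\Omega^nA)=\Ext^s_{\tA}(A,A[n])$ vanishes unless $s=n$. In particular it vanishes for $s=n+1$ and $s=n+2$. By Theorem \ref{main}(3), the maps $\M_n\to\M_{n-1}$ have nonempty connected fibres. As $\M_0$ is connected, all the $\M_n$ are connected and their fundamental groups form a tower of surjections. So $\lim_n\M_n$ is connected.

However, $\M_\infty\simeq\M_{A/0}$ is not connected: the inequivalent objects $\mathbb{Z}_{(\ell)}$ and $\mathbb{Q}\oplus\Sigma^{-1}\mathbb{Z}/\ell^\infty$ both realize $A$.
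\end{ex}

We close with a criterion for convergence. Its condition on $\Ext$ holds with $d=0$ whenever $A$ is an extended comodule, and so in the basic case $A=E_\star E$.

\begin{prop}
Suppose that $\tT\colon s\tA\to\Ba$ is left Quillen for a model structure on $s\tA$ whose weak equivalences are the $\pi_*$-isomorphisms and in which the maps $\partial\Delta^m\otimes E_\star D\to\Delta^m\otimes E_\star D$ are cofibrations. Suppose also that, for some $d$, we have $\Ext^s_{\tA}(E_\star D,A)=0$ for all $D$ and all $s>d$. Then every tower of stages converges.
\end{prop}

\begin{proof}
The functor $F$ now takes cells to cofibrations, so the colimits that it preserves in the proof of Lemma \ref{exact} become homotopy colimits. Hence $\hom_\D(-,GK)$ restricts to an exact presheaf on $\B$ for every $K$.

In a tower of stages we have $X_0\simeq GA$ and $X_n\simeq X_{n-1}\times_{GK}GA$ with $K\simeq K_A(\Omega^nA,n+1)$, by the proofs of Theorem \ref{pullback} and Proposition \ref{classify}. Exact presheaves are closed under limits. So the presheaves $\hom_\D(-,X_n)$ are exact, and so is their limit. By Lemma \ref{represent}, $X=\lim X_n$ exists in $\D$. By the same lemma and \eqref{hcolim},
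\[ \Omega^\infty h_\beta X\simeq\colim_\alpha\hom_\D(TD^\beta_\alpha,X), \]
and likewise for each $X_n$.

The map $\hom_\D(TD,X_n)\to\hom_\D(TD,X_{n-1})$ is a base change of
\[ \hom(E_\star D,A)\to\hom(E_\star D,A\oplus\Sigma^{n+1}A[n]), \]
formed in the derived $\infty$-category of $\tA$. By hypothesis, its fibres are $(n-d)$-connective for every $D$. So the connectivity of $hX\to hX_n$ tends to infinity with $n$, and $hX\simeq\lim hX_n$.
\end{proof}

\begin{thebibliography}{GH05}

\bibitem[ACK]{ACK} K.~Arakawa, D.~Carranza and C.~Kapulkin, \emph{Derived mapping spaces of $\infty$-categories}, arXiv:2509.10288.

\bibitem[Bal]{Bal} W.~Balderrama, \emph{Deformations of homotopy theories via algebraic theories}, arXiv:2108.06801.

\bibitem[BP]{BP} W.~Balderrama and P.~Pstr\k{a}gowski, \emph{Unstable synthetic deformations I, II}, arXiv:2601.08802 and arXiv:2601.08812.

\bibitem[BDG]{BDG} D.~Blanc, W.~G.~Dwyer and P.~G.~Goerss, \emph{The realization space of a $\Pi$-algebra: a moduli problem in algebraic topology}, Topology \textbf{43} (2004).

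\bibitem[Bou]{Bou} A.~K.~Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979).

\bibitem[Cis]{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[DKS]{DKS} W.~G.~Dwyer, D.~M.~Kan and C.~R.~Stover, \emph{The bigraded homotopy groups $\pi_{i,j}X$ of a pointed simplicial space $X$}, J. Pure Appl. Algebra \textbf{103} (1995).

\bibitem[GH04]{GH04} P.~G.~Goerss and M.~J.~Hopkins, \emph{Moduli spaces of commutative ring spectra}, in Structured ring spectra, Cambridge University Press, 2004.

\bibitem[GH05]{GH05} P.~G.~Goerss and M.~J.~Hopkins, \emph{Moduli problems for structured ring spectra}, preprint, 2005.

\bibitem[Hov]{Hov} M.~Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid}, Contemp. Math. \textbf{346} (2004).

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

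\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[MG]{MG} A.~Mazel-Gee, \emph{Goerss--Hopkins obstruction theory for $\infty$-categories}, arXiv:1812.07624, version of December 2018.

\bibitem[Nui]{Nui} J.~Nuiten, \emph{Localizing $\infty$-categories with hypercovers}, arXiv:1612.03800.

\bibitem[Ps17]{Ps17} P.~Pstr\k{a}gowski, \emph{Moduli of spaces with prescribed homotopy groups}, arXiv:1705.05761.

\bibitem[Ps18]{Ps18} P.~Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, arXiv:1803.01804.

\bibitem[PV]{PV} P.~Pstr\k{a}gowski and P.~VanKoughnett, \emph{Abstract Goerss--Hopkins theory}, arXiv:1904.08881.

\end{thebibliography}

\end{document}
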